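\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EF}{E_{\mathrm f}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Page's formula for random mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Average entropy formulas give the typical entanglement of a random pure state. For a random mixed state, even the leading order of the entanglement of formation has been unknown over the Hilbert--Schmidt and Bures measures. We determine it, including the constant term, for every unitarily invariant ensemble on $\C^m\otimes\C^n$ with $m\le n$. Under a mild condition on the largest eigenvalue it equals $(1-F)(\ln m-m/2n)+h(F)+O(1/\ln m)$, where $F$ is the fidelity with the maximally mixed state and $h$ is the binary entropy. For an arbitrary spectrum the formula is replaced by its convex envelope. Explicit values follow for the Hilbert--Schmidt, Bures--Hall, and Bogoliubov--Kubo--Mori ensembles. For states induced by an environment, we obtain the asymptotics for all environment dimensions $o(m^2n)$, that is, from pure states up to the scale of the separability threshold. We also find the minimum entanglement of a random subspace of any dimension and, up to a bounded error, the largest entanglement of formation compatible with a given spectrum.
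\end{abstract}

\section{Introduction}
Ensembles of random states are used to decide how much entanglement a typical quantum state carries. For a pure state on $\C^m\otimes\C^n$ with $m\le n$, the answer is Page's formula~\cite{Page,FK} for the average entanglement entropy,
\begin{equation}\label{eq:page}
\E[S]=\sum_{j=n+1}^{mn}\frac1j-\frac{m-1}{2n}=\ln m-\frac{m}{2n}+O\!\left(\frac1{mn}\right).
\end{equation}
It has been extended to higher cumulants~\cite{HW}, to the Bures--Hall ensemble~\cite{Wei20}, and to the Bogoliubov--Kubo--Mori ensemble~\cite{SW}. Huang, Wei, Wei, and Forrester~\cite{HWWF} recently unified the averages through difference equations for spectral moments of real order. In all these works the random density matrix is the marginal of a pure state, so that entanglement is a linear statistic of its eigenvalues.

The same ensembles are the standard models of generic \emph{mixed} bipartite states, and here much less is known. The counterpart of $S$ is the entanglement of formation $\EF$~\cite{BDSW}, a minimum over all decompositions into pure states. It has a closed form for two qubits~\cite{Woo} and is NP-hard to compute in general~\cite{Hu}. Its distribution in small dimensions was studied numerically in~\cite{Z99}. For a state on $\C^m\otimes\C^m$ induced by an environment of dimension $s$, the work of Hayden, Leung, and Winter~\cite{HLW} and its refinement~\cite[Ch.~10]{AS} show that $\EF=\ln m-O(1)$ for $s\lesssim m^2/\ln^2m$, while $\EF=o(1)$ for $s\gg m^2\ln^2m$. The whole decay of $\EF$ takes place in the remaining window, which contains the flat Hilbert--Schmidt measure $s=m^2$. The state becomes separable only at $s\approx m^3$, up to logarithms~\cite{ASY}. A different measure, the relative entropy of entanglement, has lately been found up to a bounded error~\cite{MY}. In this work we obtain the analogue of~(\ref{eq:page}) for $\EF$ over all unitarily invariant ensembles.

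The setting is as follows. A unit vector $\psi\in\C^m\otimes\C^n$ has squared Schmidt coefficients $\lambda_1\ge\dots\ge\lambda_m$ and entropy $S(\psi)=-\sum_i\lambda_i\ln\lambda_i$. For a density matrix $\rho$,
\begin{equation}
\EF(\rho)=\min\Big\{\sum_j t_jS(\psi_j):\ \rho=\sum_jt_j\psi_j\psi_j^*,\ t_j>0,\ \|\psi_j\|=1\Big\},
\end{equation}
which is convex in $\rho$. Put $N=mn$. A unitarily invariant ensemble, conditioned on its spectrum $q=(q_1,\dots,q_N)$, has the form
\begin{equation}\label{eq:model}
\rho=U\operatorname{diag}(q)\,U^*,\qquad U\text{ Haar distributed on }\mathrm U(N).
\end{equation}
The relevant spectral quantity is the fidelity with the maximally mixed state,
\begin{equation}
F=F(q)=\frac1N\Big(\sum_{i=1}^N\sqrt{q_i}\Big)^2 .
\end{equation}
With $h(x)=-x\ln x-(1-x)\ln(1-x)$, define
\begin{equation}
\Psi(x)=(1-x)\Big(\ln m-\frac m{2n}\Big)+h(x),\qquad 0\le x\le1.
\end{equation}
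Our main result is that
\begin{equation}\label{eq:main}
\EF(\rho)=\Psi(F)+O(1/\ln m)
\end{equation}
in mean, uniformly in $n\ge m$, unless the spectrum has exceptionally large eigenvalues. If $q\mapsto\Psi(F(q))$ is replaced by its convex envelope, then~(\ref{eq:main}) holds for every spectrum. A pure state has $F=1/N$, which gives back the two leading terms of~(\ref{eq:page}).

The fidelity is a spectral moment of order $1/2$, and so it is accessible to the real-order results of~\cite{HWWF}. For $m=n$, formula~(\ref{eq:main}) takes the following values.
\begin{center}
\begin{tabular}{lccc}
\hline
Ensemble & $F$ & coefficient of $\ln m$ & constant term\\
\hline
Hilbert--Schmidt & $64/(9\pi^2)$ & $0.279\ldots$ & $0.452\ldots$\\
Bures--Hall & $\Gamma(1/4)^4/(9\pi^3)$ & $0.380\ldots$ & $0.474\ldots$\\
Bogoliubov--Kubo--Mori & $16/(9\pi)$ & $0.434\ldots$ & $0.467\ldots$\\
\hline
\end{tabular}
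\end{center}

The idea behind~(\ref{eq:main}) is to apply $\sqrt\rho$ to a product basis. Each resulting vector is a product vector of weight about $F$ plus a Haar random vector of weight about $1-F$, and so has entropy about $\Psi(F)$. The difficulty is to show that no other decomposition does better. For this we prove an inequality valid for all pure states simultaneously. It says that a state can move its small Schmidt coefficients a distance $r$ away from those of a Haar vector only by giving up weight of order $r^2$ in its large ones. The move lowers the entropy by about $r$ at most, the lost weight raises it by order $r^2\ln m$, and the net gain is $O(1/\ln m)$.

The general formulas are proved in Section~\ref{sec:main} and evaluated for the three ensembles in Section~\ref{sec:ens}. Section~\ref{sec:ext} relates them to two known extremal problems, and Section~\ref{sec:dis} discusses what remains open. Two lemmas used in the lower bounds are proved in Appendix~\ref{app}.

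\section{New formulas for entanglement of formation}\label{sec:main}
This section contains the main results. We bound $\EF$ from above in Section~\ref{sec:up} and establish the inequality for pure states in Section~\ref{sec:pure}. The two are combined in Theorem~\ref{thm1} for an arbitrary spectrum. Theorem~\ref{thm2} gives a smaller error when the spectrum is nearly flat.

Some conventions are needed. The letters $C,c$ denote positive absolute constants that may change between occurrences. All statements are for $m_0\le m\le n$, where $m_0$ is a large absolute constant. We write
\begin{equation}
L=\ln m,\qquad P=L-\frac m{2n},\qquad \hat S(y)=\|y\|^2\,S(y/\|y\|),\qquad \hat S(0)=0 .
\end{equation}
For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The elementary bounds $|h(x)-h(y)|\le h(|x-y|)$ and $h(t)\le tL/2+m^{-1/2}$ give, for $0\le x\le y\le1$,
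\begin{align}
|\Psi(x)-\Psi(y)|&\le 2L(y-x)+m^{-1/2},\label{eq:E1}\\
\Psi(x)-\Psi(y)&\ge \tfrac18L(y-x)-m^{-1/2}.\label{eq:E2}
\end{align}
The convex envelope mentioned in the Introduction is
\begin{equation}\label{eq:env}
\cE(q)=\min\Big\{\sum_jt_j\Psi\big(F(q^{(j)})\big):\ q=\sum_jt_jq^{(j)}\Big\},
\end{equation}
where the minimum is over finite convex combinations of probability vectors in $\mathbb R^N$. Since $F$ is concave and $h\ge0$,
\begin{equation}\label{eq:sandwich}
\Psi(F)-h(F)\le\cE(q)\le\Psi(F).
\end{equation}

\subsection{Square-root decomposition}\label{sec:up}
\begin{proposition}\label{prop1}
Every state $\rho$ with spectrum $q$ satisfies
\begin{equation}\label{eq:updet}
\EF(\rho)\le\cE(q)+\frac m{2n}+m^{-1/2}.
\end{equation}
The random state~(\ref{eq:model}) satisfies
\begin{equation}\label{eq:upmean}
\E[\EF(\rho)]\le\Psi(F)+C(1-F)\frac Lm,\qquad \E[\EF(\rho)]\le\cE(q)+\frac{CL}m .
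\end{equation}
\end{proposition}

\begin{proof}
Let $Y=\sqrt{N\rho}$, so that $\tr Y=N\sqrt F$ and $\tr Y^2=N$. Let $x$ run over the product basis $e_a\otimes e_b$. Then $\rho=N^{-1}\sum_x(Yx)(Yx)^*$, which is a decomposition of the type classified in~\cite{HJW}. Let $z_x$ be the projection of $Yx$ onto $e_a^\perp\otimes\C^n$. Pinching the reduced state of $Yx$ along $\C e_a\oplus e_a^\perp$ does not decrease its entropy, so
\[
\hat S(Yx)\le\|Yx\|^2\,h\big(\|z_x\|^2/\|Yx\|^2\big)+\hat S(z_x).
\]
By concavity of $h$,
\begin{equation}\label{eq:pinch}
\EF(\rho)\le h(B)+\frac1N\sum_x\hat S(z_x),\qquad B=\frac1N\sum_x\|z_x\|^2 .
\end{equation}
We have $\hat S(z_x)\le L\|z_x\|^2$ and $1-B\ge N^{-1}\sum_x\langle x,Yx\rangle^2\ge F$. Together with~(\ref{eq:E2}), this gives
\[
\EF(\rho)\le\Psi(1-B)+\frac m{2n}\le\Psi(F)+\frac m{2n}+m^{-1/2}.
\]
Apply this to the states that have the eigenvectors of $\rho$ and the spectra $q^{(j)}$ of~(\ref{eq:env}). Convexity of $\EF$ then yields~(\ref{eq:updet}).

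For the random state, the law of $Yx$ is invariant under all unitaries that fix $x$. Hence the direction of $z_x$ is uniform in $\C^{m-1}\otimes\C^n$ and independent of $\|z_x\|$. By~(\ref{eq:page}), its mean entropy is at most $\ln(m-1)-(m-2)/2n\le P$. Moreover $\E\langle x,Yx\rangle^2=(NF+1)/(N+1)$, so the same invariance gives
\[
\E[B]=\frac{N-n}{N-1}\cdot\frac{N}{N+1}(1-F)\in\big[(1-1/m)(1-F),\,1-F\big].
\]
Now~(\ref{eq:pinch}) implies $\E[\EF]\le h(\E[B])+(1-F)P$. If $F\ge1/2$, then $h(\E[B])\le h(F)$. If $F<1/2$, then $h(\E[B])\le h(F)+h(1/m)$. This proves the first bound in~(\ref{eq:upmean}), and the second follows by convexity as before.
\end{proof}

\subsection{An entropy inequality for all pure states}\label{sec:pure}
Consider a random positive semidefinite matrix
\begin{equation}\label{eq:X}
X=UX_0U^*,\qquad \tr X_0=N,\qquad\|X_0\|\le L^5,
\end{equation}
with $X_0$ fixed. Put $\|y\|_X^2=\langle y,X^{-1}y\rangle$ for $y$ in the range of $X$, and $\|y\|_X=\infty$ otherwise. We also write
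\begin{equation}
Z=X-I,\qquad\gamma=\|Z\|,\qquad k=\lceil m/L^{20}\rceil,\qquad\delta=\sqrt{kL/m},
\end{equation}
so that $\gamma\le L^5$ and $L^{-10}\le\delta\le L^{-9}$. A unit vector is split as
\begin{equation}\label{eq:split}
\psi=\psi'+\psi'',\qquad p=\|\psi'\|^2,
\end{equation}
where $\psi'$ consists of the $k$ leading terms of a Schmidt decomposition of $\psi$.

\begin{proposition}\label{prop2}
With probability at least $1-C\e^{-n}$, the following holds for all $x\in[0,1]$ and all unit vectors $\psi$:
\begin{equation}
\|\psi\|_X^2\le x\quad\Longrightarrow\quad S(\psi)\ge\Psi(x)-\frac CL .
\end{equation}
\end{proposition}

\begin{proof}
We work on the event of Lemma~\ref{lem2} in Appendix~\ref{app}. Let $u=\|\psi\|_X^2<\infty$ and
\begin{equation}\label{eq:w}
w=\psi-X\psi'=\psi''-Z\psi',\qquad r=\|w\|_X,\qquad\eta=\langle\psi',Z\psi'\rangle .
\end{equation}
Expanding the square and using $\langle\psi,\psi'\rangle=p$, we obtain the key identity
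\begin{equation}\label{eq:key}
r^2=u-2p+\langle\psi',X\psi'\rangle=u-p+\eta .
\end{equation}
Let $d$ be the distance to the cone of typical vectors, defined in~(\ref{eq:d}). Since $\psi''\perp\psi'$, Lemma~\ref{lem2}(b) gives $d(\psi'')\le C(r+\delta\gamma)$. The two terms of Lemma~\ref{lem1} that involve $d(\psi'')$ therefore add up to at most $C(1-p)/L+L(r+\delta\gamma)^2/16$. It follows that
\begin{equation}\label{eq:master}
S(\psi)\ge\Psi(p)-\frac L8r^2-C\,\frac{1-p}L-L\delta^2\gamma^2 .
\end{equation}
The last two terms are $O(1/L)$. By Lemma~\ref{lem2}(a), $|\eta|\le C\gamma\delta\le L^{-2}$. If $u\le x$, then~(\ref{eq:key}) gives $0\le r^2\le x-p+L^{-2}$. For $p\le x$, the claim follows from~(\ref{eq:E2}). For $p>x$, both $p-x$ and $r^2$ are at most $L^{-2}$, and it follows from~(\ref{eq:E1}).
\end{proof}

\begin{remark}
Discarding $r^2$ in~(\ref{eq:key}) leaves the bound behind Alberti's variational formula for the fidelity~\cite{Alb}. A link between fidelity and the convex roof of $1-\lambda_1$ is also known~\cite{SKB}. The constant term in~(\ref{eq:main}) comes from keeping $r^2$ and showing that it controls the small Schmidt coefficients.
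\end{remark}

\subsection{Arbitrary spectra}
\begin{theorem}\label{thm1}
For every probability vector $q\in\mathbb R^N$, the random state~(\ref{eq:model}) satisfies
\begin{equation}\label{eq:thm1}
\E\big|\EF(\rho)-\cE(q)\big|\le\frac C{\ln m}.
\end{equation}
Moreover, $\EF(\rho)\ge\cE(q)-C/\ln m$ with probability at least $1-\e^{-n/2}$.
\end{theorem}

\begin{proof}
Order $q_1\ge\dots\ge q_N$. Divide the indices into $J=\lceil L^4\rceil$ consecutive blocks $I_j$ with $\tau_j=|I_j|/N\in[1/(2J),2/J]$. Let $\Pi_j$ be the projector onto the span of the columns of $U$ indexed by $I_j$. For each probability vector $a\in\mathbb R^J$ whose entries are multiples of $J^{-2}$, the matrix
\[
X_a=\sum_{j=1}^J\frac{a_j}{\tau_j}\Pi_j
\]
is of the form~(\ref{eq:X}). There are at most $(J^2+1)^J\le\e^{n/3}$ such vectors. With probability at least $1-\e^{-n/2}$, Proposition~\ref{prop2} thus applies to all $X_a$. We work on this event.

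For a unit vector $\psi$, put $\nu_j=\|\Pi_j\psi\|^2$ and $f(\psi)=\sum_j\sqrt{\tau_j\nu_j}\in(0,1]$. The numbers $(1-1/J)\sqrt{\tau_j\nu_j}/f(\psi)$, rounded up to multiples of $J^{-2}$, have sum at most one. They are therefore dominated by some $a$, for which
\[
\|\psi\|_{X_a}^2=\sum_{j:\,\nu_j>0}\frac{\tau_j\nu_j}{a_j}\le\frac{f(\psi)^2}{1-1/J}\le f(\psi)^2+\frac2J .
\]
Proposition~\ref{prop2}, the bound~(\ref{eq:E1}), and $\Psi(1)=0$ now give
\begin{equation}\label{eq:pointwise}
S(\psi)\ge\Psi\big(f(\psi)^2\big)-\frac CL\qquad\text{for every unit vector }\psi .
\end{equation}

Take any decomposition of $\rho$ into pure states, and denote averages over it by a bar. Then $\overline{\nu_j}=Q_j$, where $Q_j=\sum_{i\in I_j}q_i$. Blocks with $Q_j=0$ have $\nu_j=0$ and are omitted below. To each $\psi$ in the decomposition attach the probability vector $q^\psi$ with $q^\psi_i=q_i\nu_j/Q_j$ for $i\in I_j$. It satisfies $\overline{q^\psi}=q$ and
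\[
\sqrt{F(q^\psi)}=\sum_jc_j\sqrt{\tau_j\nu_j},\qquad c_j=\frac{\sum_{i\in I_j}\sqrt{q_i}}{\sqrt{|I_j|Q_j}}\le1 .
\]
By concavity of the square root,
\begin{equation}\label{eq:blocks}
\overline{\Big|f(\psi)-\sqrt{F(q^\psi)}\Big|}\le\sum_j(1-c_j)\sqrt{\tau_jQ_j}.
\end{equation}
The first term on the right is at most $\sqrt{\tau_1}$. Put $y_i=\sqrt{Nq_i}$. The $j$-th term is $\tau_j$ times the difference between the quadratic and arithmetic means of $y_i$ over $I_j$, so it is at most $(2/J)(\max_{I_j}y_i-\min_{I_j}y_i)$. The $y_i$ decrease, and $y_i\le\tau_1^{-1/2}$ outside $I_1$. Hence the terms with $j\ge2$ add up to at most $(2/J)\tau_1^{-1/2}$, and~(\ref{eq:blocks}) is at most $CJ^{-1/2}\le CL^{-2}$. Averaging~(\ref{eq:pointwise}) and using~(\ref{eq:E1}), we find
\[
\overline{S(\psi)}\ge\overline{\Psi\big(F(q^\psi)\big)}-\frac CL\ge\cE(q)-\frac CL ,
\]
which is the asserted lower bound.

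Finally, let $D=\EF(\rho)-\cE(q)$. Its negative part has mean at most $C/L+2L\e^{-n/2}$, and $\E[D]\le CL/m$ by Proposition~\ref{prop1}. The identity $|D|=D+2D_-$ gives~(\ref{eq:thm1}).
\end{proof}

By~(\ref{eq:sandwich}), the leading term of $\EF$ is $(1-F)\ln m$ for every spectrum. The envelope can be dropped when
\begin{equation}
\kappa=\sqrt{\max_iq_i}\,\sum_i\sqrt{q_i}
\end{equation}
is not too large. A normalized projector of any rank has $\kappa=1$.

\begin{corollary}\label{cor1}
If $\kappa\le\sqrt{\ln m}$, then $\E|\EF(\rho)-\Psi(F)|\le C/\ln m$.
\end{corollary}

\begin{proof}
If $\min(F,1-F)<L^{-2}$, then $h(F)\le C/L$ and~(\ref{eq:sandwich}) suffices. Otherwise we show that $\cE(q)=\Psi(F)$ exactly. For $0<F<1$ and $0\le p\le1$, set
\begin{equation}
\beta=P+\ln\frac F{1-F},\qquad\Lambda=\frac1{2F-1}\ln\frac F{1-F},\qquad\Delta=\sqrt{F(1-p)}-\sqrt{p(1-F)},
\end{equation}
with $\Lambda=2$ at $F=1/2$. The two-point logarithmic Sobolev inequality~\cite[Appendix]{DS} states that
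\[
p\ln\frac pF+(1-p)\ln\frac{1-p}{1-F}\le\Lambda\Delta^2 .
\]
Its left side equals $\Psi(F)+\beta(F-p)-\Psi(p)$, so
\begin{equation}\label{eq:tangent}
\Psi(p)\ge\Psi(F)+\beta(F-p)-\Lambda\Delta^2 .
\end{equation}
The numbers $x_i=\sqrt{Nq_i/F}$ satisfy
\begin{equation}\label{eq:xi}
\frac1N\sum_ix_i=1,\qquad\frac1N\sum_i(x_i-1)^2=\frac{1-F}F,\qquad\sum_{x_i>0}\frac{q_i}{x_i}=F,\qquad\max_ix_i=\frac\kappa F .
\end{equation}
Let $\nu$ be a probability vector supported within the support of $q$. Put $p=F(\nu)$, $u=\sum_{x_i>0}\nu_i/x_i$, and $w_i=\sqrt{\nu_i}-x_i\sqrt{p/N}$. Then $\sum_{x_i>0}w_i^2/x_i=u-p$. The vector $w$ is the difference of $(\sqrt{\nu_i}-\sqrt{p/N})_i$ and $((x_i-1)\sqrt{p/N})_i$, whose norms are $\sqrt{1-p}$ and $\sqrt{p(1-F)/F}$. Hence $\Delta^2\le F\|w\|^2\le\kappa(u-p)$, and~(\ref{eq:tangent}) gives
\[
\Psi(F(\nu))\ge\Psi(F)+\beta(F-u)+(\beta-\kappa\Lambda)(u-p).
\]
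In the present range of $F$ we have $\Lambda\le C\ln L$ and $\beta\ge L/2$, so the last term is nonnegative. The remaining lower bound is affine in $\nu$ and equals $\Psi(F)$ at $\nu=q$. Thus $\cE(q)\ge\Psi(F)$.
\end{proof}

\begin{remark}
The envelope cannot be dropped in general. Mix a pure state, with fixed weight $t\in(0,1)$, and the maximally mixed state. Then $F=1-t+O(N^{-1/2})$ and $\cE(q)\le t\Psi(1/N)$. The lower end of~(\ref{eq:sandwich}) is thus attained up to $o(1)$.
\end{remark}

\subsection{Nearly flat spectra}
When $F$ tends to one, $\Psi(F)$ may be smaller than the error in Corollary~\ref{cor1}. The next result covers this regime.

\begin{theorem}\label{thm2}
If $\gamma=\max_i|\sqrt{Nq_i/F}-1|\le1/10$, then the random state~(\ref{eq:model}) satisfies
\begin{equation}\label{eq:thm2}
\E\big|\EF(\rho)-\Psi(F)\big|\le C\left(\frac{\gamma^2}{\ln m}+\frac{\gamma\ln m}{\sqrt m}\right).
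\end{equation}
\end{theorem}

\begin{proof}
Denote the bracket in~(\ref{eq:thm2}) by $R$, and put $\varepsilon=1-F$. By~(\ref{eq:xi}), $\varepsilon\le\varepsilon/F\le\gamma^2$. Proposition~\ref{prop1} therefore gives $\E[\EF]\le\Psi(F)+CR$, and it remains to bound the mean of the negative part of $\EF-\Psi(F)$. Note that $\Psi(F)\le\varepsilon\ln(\e m/\varepsilon)$. If $\varepsilon\le1/m$, this is at most $CL\sqrt{\varepsilon/m}\le CR$, and we are done.

Assume $\varepsilon>1/m$, so that $\Psi(F)\le3L\gamma^2$. Take $X=\sqrt{N\rho/F}$ in~(\ref{eq:X}), which has $\|Z\|=\gamma$. On the event of Lemma~\ref{lem2}, consider a unit vector $\psi$ in the range of $\rho$, with the notation~(\ref{eq:split}) and~(\ref{eq:w}). We have
\[
\Delta=\sqrt F\,\big(\|\psi''\|-\sqrt{\varepsilon/F}\,\|\psi'\|\big),\qquad\|w\|^2\le1.1\,r^2 .
\]
By~(\ref{eq:xi}) and Lemma~\ref{lem2}(a), $\|Z\psi'\|$ differs from $\sqrt{\varepsilon/F}\,\|\psi'\|$ by at most $C\gamma\sqrt\delta$. Therefore $|\Delta|\le\|w\|+C\gamma\sqrt\delta$, and
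\begin{equation}\label{eq:Delta}
\Delta^2\le1.2\,r^2+C\gamma^2\delta .
\end{equation}
Since $2F-1\ge0.98$ and $0<\ln(F/\varepsilon)\le L$, we have $\beta,\Lambda\le2L$ and $\beta-1.2\Lambda\ge P-L/4\ge L/8$. Insert~(\ref{eq:tangent}) and~(\ref{eq:Delta}) into~(\ref{eq:master}), and substitute $p=u+\eta-r^2$ from~(\ref{eq:key}). The coefficient of $r^2$ is then nonnegative, which leaves
\begin{equation}\label{eq:flat}
S(\psi)\ge\Psi(F)+\beta(F-u)-2L|\eta|-C\,\frac{1-p}L-CL\gamma^2\delta .
\end{equation}

Two of the error terms are controlled by $S(\psi)$ itself. First, $\lambda_i\le1/k$ for $i>k$, so $1-p\le S(\psi)/\ln k\le2S(\psi)/L$. Second, $\psi'$ is the sum of a product vector and a vector of Schmidt rank less than $k$, the latter having squared norm at most $1-\lambda_1\le S(\psi)$. Lemma~\ref{lem2}(a) with $j=1$ and $j=k$ gives
\[
|\eta|\le C\gamma m^{-1/2}+C\gamma\delta\sqrt{S(\psi)}\le C\gamma m^{-1/2}+C\delta\big(\gamma^2+S(\psi)\big).
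\]
Thus~(\ref{eq:flat}) becomes
\[
(1+CL^{-2})\,S(\psi)\ge\Psi(F)+\beta(F-u)-CR .
\]
By~(\ref{eq:xi}), the average of $u$ over any decomposition of $\rho$ is $\tr(\rho X^{-1})=F$. Since $L^{-2}\Psi(F)\le3R$, we conclude that $\EF(\rho)\ge\Psi(F)-CR$. The exceptional event contributes at most $C\e^{-n}\Psi(F)\le CR$ to the mean.
\end{proof}

\section{Applications to random state ensembles}\label{sec:ens}
We now let the spectrum be random. Suppose that, for a deterministic number $F_*$,
\begin{equation}\label{eq:crit}
\kappa\le C\quad\text{and}\quad|F-F_*|\le CN^{-1/4}\quad\text{with probability at least }1-CN^{-1/2}.
\end{equation}
Conditioning on the spectrum and using Corollary~\ref{cor1} and~(\ref{eq:E1}), we then obtain
\begin{equation}\label{eq:ens}
\E\big|\EF(\rho)-\Psi(F_*)\big|\le\frac C{\ln m}.
\end{equation}
In each case below, the spectrum is that of $AA^*/\|A\|_2^2$ for a random matrix $A$. With $\|A\|_1$ the trace norm,
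\begin{equation}\label{eq:A}
F=\frac{\|A\|_1^2}{N\|A\|_2^2},\qquad\kappa=\frac{\|A\|\,\|A\|_1}{\|A\|_2^2}.
\end{equation}

\subsection{Hilbert--Schmidt ensemble}
Here $A$ is an $N\times s$ matrix of independent standard complex Gaussians. Equivalently, $\rho$ is the marginal of a Haar random pure state on $\C^m\otimes\C^n\otimes\C^s$. Put $H(z)={}_2F_1(\frac12,-\frac12;2;z)$.

\begin{corollary}\label{cor2}
For every $s\ge1$, formula~(\ref{eq:ens}) holds with
\begin{equation}\label{eq:FHS}
F_*=\begin{cases}(s/N)\,H(s/N)^2,& s\le N,\\ H(N/s)^2,& s\ge N.\end{cases}
\end{equation}
In particular, $F_*=64/(9\pi^2)$ for $s=N$. If $s/(mn)\to\infty$ and $s/(m^2n)\to0$, then in probability
\begin{equation}\label{eq:tail}
\EF(\rho)=(1+o(1))\,\frac{mn}{4s}\ln\frac sn .
\end{equation}
\end{corollary}

\begin{proof}
Let $a=\min(N,s)$ and $b=\max(N,s)$. The terminating ${}_3F_2$ formula for Wishart moments of real order~\cite{Wei19} reads, at order $1/2$,
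\[
\E\|A\|_1=\frac{a\,\Gamma(b+\frac12)}{\Gamma(b)}\sum_{j=0}^{a-1}\frac{(\frac12)_j(-\frac12)_j}{(2)_j\,j!}\prod_{i=1}^j\frac{a-i}{b+\frac12-i}.
\]
The coefficients in front of the products are the Taylor coefficients of $H$, and they are $O(j^{-3})$. The $i$-th factor, taken to be zero for $i\ge a$, lies in $[0,a/b]$ and within $i/b$ of $a/b$. The product thus differs from $(a/b)^j$ by at most $\min(1,j^2/b)$, and
\[
\E\|A\|_1=a\sqrt b\,\big(H(a/b)+O(b^{-1/2})\big).
\]
The Gaussian Poincar\'e inequality gives $\operatorname{Var}\|A\|_1\le a$. The variable $\|A\|_2^2$ has mean and variance $ab$, and $\|A\|\le3\sqrt b$ with probability at least $1-\e^{-cb}$. Chebyshev's inequality and~(\ref{eq:A}) now prove~(\ref{eq:crit}). Gauss's summation gives $H(1)=8/(3\pi)$.

For~(\ref{eq:tail}), put $\tau=s/N$. The standard bounds on extreme singular values~\cite{Ver} give $\max_i|Nq_i-1|\le C\tau^{-1/2}$, and hence $\gamma\le C\tau^{-1/2}$, with probability tending to one. Since $1-F$ is the empirical variance of the numbers $\sqrt{Nq_i}$,
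\[
1-F=\big(\tfrac14+o(1)\big)\big(N\tr\rho^2-1\big).
\]
The variable $\|AA^*-sI\|_2^2$ has mean $N^2s$ and variance $O(N^3s^2)$, because entries with disjoint index pairs are independent. It follows that $N\tr\rho^2-1\sim1/\tau$ in probability. Thus $\Psi(F)\sim\ln(m\tau)/(4\tau)$, where $m\tau=s/n$. Relative to this, the error in Theorem~\ref{thm2} is $O(L^{-2}+\sqrt{\tau/m})=o(1)$.
\end{proof}

\begin{remark}
Akers, Faulkner, Lin, and Rath~\cite{AFLR} used a diagrammatic resummation to obtain the reflected entropy of the same state. Their expression has the shape of $\Psi(F_*)$, with the weight~(\ref{eq:FHS}) and with $m,n$ replaced by $m^2,n^2$. The reflected entropy belongs to one fixed purification and involves no minimization.
\end{remark}

\subsection{Bures--Hall and Bogoliubov--Kubo--Mori ensembles}
These unitarily invariant ensembles have eigenvalue densities on the simplex proportional to
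\begin{equation}\label{eq:dens}
\prod_{i<j}\frac{(q_i-q_j)^2}{q_i+q_j}\prod_iq_i^{-1/2}\qquad\text{and}\qquad\prod_{i<j}(q_i-q_j)(\ln q_i-\ln q_j)\prod_iq_i^\alpha ,
\end{equation}
respectively. The parameter $\alpha>-1$ is fixed, and constants may depend on it.

\begin{corollary}\label{cor3}
Formula~(\ref{eq:ens}) holds with $F_*=\Gamma(1/4)^4/(9\pi^3)$ for the Bures--Hall ensemble, and with $F_*=16/(9\pi)$ for the Bogoliubov--Kubo--Mori ensemble.
\end{corollary}

\begin{proof}
In the first case one may take $A=(I+V)G$, where $G$ is an $N\times N$ complex Gaussian matrix and $V$ is an independent Haar unitary~\cite{OSZ}. In the second case $A$ is triangular with independent entries. These are standard complex Gaussians below the diagonal, and $|A_{ii}|^2$ has the gamma distribution with shape $\alpha+1$~\cite{Ch}.

In both cases $\|A\|\le C\sqrt N$ with probability at least $1-\e^{-cN}$, and $\|A\|_2^2$ has mean of order $N^2$ and variance $O(N^2)$. Also $\operatorname{Var}\|A\|_1=O(N^2)$. For the triangular model this is the Efron--Stein inequality. For the first model, $\|A\|_1$ is $2\sqrt N$-Lipschitz in $G$ and $\|G\|_2$-Lipschitz in $V$, so it follows from Gaussian concentration and concentration on $\mathrm U(N)$~\cite{Mec}. By~(\ref{eq:A}) and Chebyshev's inequality, (\ref{eq:crit}) holds with $(\E\sqrt F)^2$ in place of $F_*$.

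Let $M_N=\E\sum_i\sqrt{x_i}$ in the unconstrained ensemble, where the trace condition in~(\ref{eq:dens}) is replaced by the weight $\e^{-\sum x_i}$. Its trace is independent of the normalized spectrum and has a gamma distribution with shape $N^2/2+O(N)$. Hence
\begin{equation}\label{eq:conv}
(\E\sqrt F)^2=2r_N^2+O(1/N),\qquad r_N=M_N/N^{3/2},
\end{equation}
and $r_N$ is bounded. It remains to find the limit of $r_N$ with a rate.

For the Bures--Hall ensemble, the difference equation of~\cite[Proposition~2]{HWWF} at order $1/2$ is
\[
\Big(1+\frac1{4N}\Big)M_{N+1}+\Big(1-\frac1{4N}\Big)M_{N-1}=\Big(2+\frac3{2N^2}\Big)M_N .
\]
The numbers $A_\pm=(1\pm\frac1{4N})(1\pm\frac1N)^{3/2}$ have sum $2+\frac3{2N^2}+O(N^{-4})$. Therefore
\[
A_+(r_{N+1}-r_N)=A_-(r_N-r_{N-1})+O(N^{-4}).
\]
As $A_-/A_+=1-\frac7{2N}+O(N^{-2})$, we get $r_{N+1}-r_N=O(N^{-3})$, so $r_N$ converges at rate $N^{-2}$. The limit of the mean root fidelity is known~\cite{SZ,ZS} to be $\sqrt2\,\Gamma(\frac54)/(\Gamma(\frac34)\Gamma(\frac52))$, whose square is the stated $F_*$.

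For the Bogoliubov--Kubo--Mori ensemble, the proof of~\cite[Corollary~3]{HWWF} gives
\[
M_N=\sum_{j=0}^{N-1}\binom N{j+1}\frac{1}{2^jj!}\,\frac{\partial^j}{\partial\alpha^j}\frac{\Gamma(\alpha+\frac32)}{\Gamma(\alpha+1)},
\]
which extends to $\alpha>-1$ by analyticity. By Cauchy's formula,
\[
M_N=\frac{N}{\pi\mathrm i}\oint\Big(\frac{4Nz+1}{4Nz-1}\Big)^N\frac{\Gamma(Nz+\alpha+\frac54)}{\Gamma(Nz+\alpha+\frac34)}\,\dd z,
\]
where the contour bounds the right half of the unit disc. On this contour the integrand equals $\sqrt N\,(\e^{1/(2z)}\sqrt z+O(N^{-1/4}))$. For $|z|\ge N^{-1/2}$, this follows by expanding the first factor and applying Stirling's formula to the second. For $|z|<N^{-1/2}$, the point $z$ is imaginary, the first factor has modulus one, and the second is $O(N^{1/4})$. Hankel's integral in the variable $1/z$ then gives $r_N=1/(\sqrt2\,\Gamma(\frac52))+O(N^{-1/4})$. By~(\ref{eq:conv}), $F_*=16/(9\pi)$.
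\end{proof}

\section{Relations to known extremal problems}\label{sec:ext}
The bound~(\ref{eq:updet}) holds for every state. Comparing it with our lower bounds shows that random constructions are nearly optimal in two deterministic problems.

\subsection{Highly entangled subspaces}
For a subspace $V\subset\C^m\otimes\C^n$, let $S_{\min}(V)$ be the least entropy of a unit vector in $V$. This is the minimum output entropy of the associated channel. Belinschi, Collins, and Nechita~\cite{BCN} computed its limit for random subspaces with $m$ fixed and $n\to\infty$. The next result is uniform in all three dimensions.

\begin{corollary}\label{cor4}
Let $1\le s\le N$ and $\tau=s/N$. A uniformly random subspace $V$ of dimension $s$ satisfies
\begin{equation}
\E\big|S_{\min}(V)-\Psi(\tau)\big|\le\frac C{\ln m}.
\end{equation}
Every subspace of dimension $s$ satisfies $S_{\min}\le\Psi(\tau)+m/2n+m^{-1/2}$.
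\end{corollary}

\begin{proof}
Let $\Pi$ be the projector onto $V$. The state $\Pi/s$ has $F=\tau$, and $S_{\min}(V)\le\EF(\Pi/s)$. Proposition~\ref{prop1} gives the last assertion, as well as $\E[S_{\min}]\le\Psi(\tau)+CL/m$. If $\tau\ge L^{-2}$, apply Proposition~\ref{prop2} to $X=\Pi/\tau$. All unit vectors of $V$ have $\|\psi\|_X^2=\tau$, so $S_{\min}\ge\Psi(\tau)-C/L$ with probability at least $1-C\e^{-n}$. If $\tau<L^{-2}$, the same bound follows from~(\ref{eq:E1}) after embedding $V$ in a uniformly random subspace of dimension $\lceil N/L^2\rceil$. We conclude as in the proof of Theorem~\ref{thm1}.
\end{proof}

Consequently, for $0\le t\le\ln m$, the largest dimension of a subspace with $S_{\min}\ge\ln m-t$ is
\begin{equation}
mn\,\frac{t+O(1)}{\ln m}.
\end{equation}
For $t\ge2$, the construction of~\cite[Theorem~IV.1]{HLW} gives dimension of order $mn(t/\ln m)^{5/2}$, and Dvoretzky's theorem lowers the exponent to $2$~\cite{AS}. The optimal exponent is thus $1$.

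\subsection{Maximally entangled mixed states}
The largest entanglement of formation compatible with a given spectrum is known for two qubits~\cite{VAM}. In large dimensions we have the following.

\begin{corollary}
For every spectrum $q$,
\begin{equation}
\cE(q)-\frac C{\ln m}\le\max_{U\in\mathrm U(N)}\EF\big(U\operatorname{diag}(q)U^*\big)\le\cE(q)+\frac m{2n}+m^{-1/2}.
\end{equation}
In particular, the maximum is $(1-F)\ln m+O(1)$. It is $\cE(q)+o(1)$ when $m\to\infty$ and $m/n\to0$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm1} with~(\ref{eq:updet}) and~(\ref{eq:sandwich}).
\end{proof}

\section{Discussion}\label{sec:dis}
The average entropies in~\cite{HWWF} come from differentiating the spectral moments at order one. We have shown that, when the same ensembles describe a bipartite mixed state, its entanglement of formation comes from the moment of order one half. For induced states, Corollary~\ref{cor2} follows $\EF$ from Page's value at $s=1$, through the transition at $s\asymp mn$, and up to $s=o(m^2n)$.

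Our results are asymptotic in $m$ and give no exact formula in finite dimensions. We have not determined the term of order $1/\ln m$, the fluctuations of $\EF$, or its behavior at $s\asymp m^2n$. The main remaining question concerns the entanglement cost $\lim_{l\to\infty}\EF(\rho^{\otimes l})/l$. Formula~(\ref{eq:main}) bounds it from above. Whether it has the same leading term is a quantitative form of the alternative between irreversibility and non-additivity raised in~\cite{HLW}. Our proof does not decide this, because the net arguments in Lemma~\ref{lem2} do not extend to high tensor powers.

\appendix
\section{Distance to typical vectors}\label{app}
Let $\mathcal G$ be the compact set of unit vectors with $\lambda_1\le25/m$ and $S\ge P-m^{-1/2}$. Define
\begin{equation}\label{eq:d}
d(y)=\min\{\|y-t\chi\|:\ t\ge0,\ \chi\in\mathcal G\}.
\end{equation}
The function $d$ is $1$-Lipschitz, $d(y)\le\|y\|$, and $d(zy)=|z|\,d(y)$ for $z\in\C$.

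We use L\'evy's lemma in the following form. A $K$-Lipschitz function of a uniform unit vector in $\C^N$ deviates from its mean by more than $CKt/\sqrt N$ with probability at most $2\e^{-t^2}$. The entropy of such a vector has mean at least $P$ and is $CL$-Lipschitz~\cite[Lemmas~II.4 and~III.2]{HLW}. An $m\times n$ complex Gaussian matrix has $\|G\|\le3\sqrt n$ and $\|G\|_2^2\ge N/2$ with probability at least $1-C\e^{-cn}$. Hence a uniform unit vector $\xi$ lies in $\mathcal G$ with probability at least $1-C\e^{-cn/L^2}$, and
\begin{equation}\label{eq:meand}
\E[d(\xi)]\le C/m .
\end{equation}

\begin{lemma}\label{lem1}
Every unit vector, split as in~(\ref{eq:split}), satisfies
\begin{equation}
S(\psi)\ge\Psi(p)-\frac{1-p}{\sqrt m}-C\sqrt{1-p}\;d(\psi'')-C(\ln L)\,d(\psi'')^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $S(\psi)=h(p)+\hat S(\psi')+\hat S(\psi'')$. Since $\lambda_i\le p/i$ for $i\le k$,
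\[
\hat S(\psi')=\sum_{i\le k}\lambda_i\ln\frac p{\lambda_i}\ge\lambda_k\ln k!\ge\frac12k\lambda_kL .
\]
If $k\lambda_k\ge2(1-p)$, this already gives $S(\psi)\ge\Psi(p)$. Otherwise, all squared Schmidt coefficients of the unit vector $\xi=\psi''/\sqrt{1-p}$ are at most $2/k$. A minimizer in~(\ref{eq:d}) for $y=\xi$ has $|t-1|\le d(\xi)$, and so provides $\chi\in\mathcal G$ with $\|\xi-\chi\|\le2d(\xi)$.

Let $a_i$ and $b_i$ be the ordered Schmidt coefficients of $\xi$ and $\chi$. Mirsky's inequality~\cite{Mir} states that $\sum_i(a_i-b_i)^2\le\|\xi-\chi\|^2$. The function $\varphi(x)=x^2\ln(mx^2)$ satisfies $|\varphi'|\le C/\sqrt m$ on $[0,5/\sqrt m]$, and $\varphi''\le C\ln L$ on the larger interval $(0,\sqrt{2/k}\,]$. Taylor's formula at $b_i$ and the Cauchy--Schwarz inequality yield
\[
S(\chi)-S(\xi)=\sum_{i=1}^m\big(\varphi(a_i)-\varphi(b_i)\big)\le C\,d(\xi)+C(\ln L)\,d(\xi)^2 .
\]
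Multiply by $1-p$, and use $S(\chi)\ge P-m^{-1/2}$ and $\hat S(\psi')\ge0$.
\end{proof}

\begin{lemma}\label{lem2}
Let $X$ be as in~(\ref{eq:X}). With probability at least $1-C\e^{-n}$, both of the following hold.

\textup{(a)} For all $1\le j\le m$ and all unit vectors $\phi,\phi'$ of Schmidt rank at most $j$,
\begin{equation}
|\langle\phi,Z\phi'\rangle|\le C\gamma\sqrt{j/m},\qquad\Big|\|Z\phi\|^2-\frac1N\tr Z^2\Big|\le C\gamma^2\sqrt{j/m}.
\end{equation}

\textup{(b)} For all $\phi\ne0$ of Schmidt rank at most $k$ and all $y\perp\phi$,
\begin{equation}
d(y)\le C\big(\|y-Z\phi\|_X+\delta\gamma\|\phi\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The unit vectors of Schmidt rank at most $j$ contain an $\epsilon$-net of cardinality at most $(C/\epsilon)^{Cjn}$; see~\cite[Lemma~III.7]{HLW}.

(a) Let $W$ be either $Z$ or $Z^2-N^{-1}\tr(Z^2)I$. For a fixed unit vector $v$, the form $\langle v,Wv\rangle$ is a centered $2\|W\|$-Lipschitz function of the uniform vector $U^*v$. Apply polarization, L\'evy's lemma with $t^2=Cjn$, and a union bound. With probability at least $1-C\e^{-jn}$, we get $|\langle\phi,W\phi'\rangle|\le C\|W\|\sqrt{j/m}$ for all pairs from a $1/8$-net.

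Let $M$ be the supremum over all pairs. The difference between a vector and its net point is a sum of two vectors of rank at most $j$ and norm at most $1/8$. Hence $M\le C\|W\|\sqrt{j/m}+M/2$. Summing the failure probabilities over $j$ proves~(a).

(b) The case $\gamma=0$ is trivial, so assume $\gamma>0$. We begin with a deviation bound, following the argument of Schechtman~\cite{Sch} and of Aubrun, Szarek, and Werner~\cite{ASW}. Fix a unit vector $\phi$, and let $V$ be Haar distributed on the group of unitaries that fix $\phi$. Let $\bar d$ be the mean of $d$ over the unit sphere of $\phi^\perp$. A uniform unit vector of $\C^N$ is at mean distance $O(N^{-1/2})$ from its normalized projection onto $\phi^\perp$, so~(\ref{eq:meand}) gives $\bar d\le C/m$. We claim that the process $\zeta_y=d(Vy)-\bar d\,\|y\|$, indexed by $y\in\phi^\perp$, satisfies
\begin{equation}\label{eq:incr}
\mathbb P\big(|\zeta_y-\zeta_{y'}|>Ct\|y-y'\|/\sqrt N\big)\le2\e^{-t^2},\qquad t>0.
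\end{equation}

Suppose first that $y$ and $y'$ are unit vectors. Multiplying $y'$ by a phase, we may assume $\langle y,y'\rangle\ge0$. This leaves $\zeta_{y'}$ unchanged and does not increase $\|y-y'\|$. The vectors $a=(y+y')/2$ and $b=(y-y')/2$ are then orthogonal. Given $Va$, the vector $Vb$ is uniform on a sphere of radius $\|b\|$ in complex dimension $N-2$. The difference $d(Va+Vb)-d(Va-Vb)$ is an odd $2$-Lipschitz function of $Vb$, so L\'evy's lemma gives~(\ref{eq:incr}). For general $\|y\|\ge\|y'\|$, with directions $\hat y$ and $\hat y'$, write
\[
\zeta_y-\zeta_{y'}=(\|y\|-\|y'\|)\,\zeta_{\hat y}+\|y'\|\,(\zeta_{\hat y}-\zeta_{\hat y'}).
\]
The claim follows from L\'evy's lemma for $\zeta_{\hat y}$ and from $\|y'\|\,\|\hat y-\hat y'\|\le\|y-y'\|$.

Let $T\subset\phi^\perp$ be a compact set that contains $0$ and lies in the ball of radius $R$ about $0$. Let $g$ be a standard complex Gaussian vector. Talagrand's comparison theorem~\cite[Theorems~8.5.5 and~8.6.1]{Ver} bounds a process with increments~(\ref{eq:incr}) by the Gaussian width of its index set. It gives, with probability at least $1-2\e^{-t^2}$,
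\begin{equation}\label{eq:chain}
\sup_{y\in T}d(Vy)\le\frac C{\sqrt N}\Big(\E\sup_{y\in T}\operatorname{Re}\langle g,y\rangle+tR\Big)+\frac{CR}m .
\end{equation}

Let $Q_\phi$ be the projector onto $\phi^\perp$, and take
\[
K_\phi=\big\{zZ\phi+w:\ 0\le z\le(\delta\gamma)^{-1},\ \|w\|_X\le1\big\},\qquad T_\phi=Q_\phi K_\phi .
\]
Both sets lie in the ball of radius $\delta^{-1}+\|X\|^{1/2}\le2/\delta$. The Gaussian width of $T_\phi$ is at most
\[
\delta^{-1}+\E\|X^{1/2}Q_\phi g\|\le\delta^{-1}+\sqrt{\tr X}\le2\sqrt N .
\]
Conjugating $X$ by an independent $V$ preserves the law of $X$ and replaces $T_\phi$ by $VT_\phi$. We may thus apply~(\ref{eq:chain}) conditionally on $X$, with $t^2=C_0knL=C_0\delta^2N$. It shows that $d$ is bounded on $T_\phi$ by a constant depending only on $C_0$, with probability at least $1-2\e^{-C_0knL}$. Fix a large absolute $C_0$. With probability at least $1-\e^{-n}$, the bound then holds for every $\phi_0$ in a $\delta$-net of the unit vectors of rank at most $k$.

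If $\|\phi-\phi_0\|\le\delta$, then $\|Q_\phi-Q_{\phi_0}\|\le2\delta$ and $\|zZ(\phi-\phi_0)\|\le1$. Every point of $T_\phi$ is therefore within distance $5$ of $T_{\phi_0}$. Hence $d\le C$ on $T_\phi$ for all unit vectors $\phi$ of rank at most $k$.

Finally, let $\phi$ and $y$ be as in~(b), with $\|y-Z\phi\|_X<\infty$. The vector $y/(\|y-Z\phi\|_X+\delta\gamma\|\phi\|)$ belongs to $K_{\phi/\|\phi\|}$ and is orthogonal to $\phi$. It therefore lies in $T_{\phi/\|\phi\|}$, and~(b) follows from the homogeneity of $d$.
\end{proof}

\end{document}
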